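# Information theoretic limits of learning a deep sparse rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Bayes-optimal learning of a deep nonlinear network whose wiring is sparse and unknown, from a number of examples proportional to the entropy of this wiring. For every fixed depth we prove a variational formula for the asymptotic mutual information and deduce the optimal generalization error. The formula identifies learning with pruning: the Bayes predictor is asymptotically the pruned copy of the teacher that minimizes description length plus prediction loss. We treat wide networks whose fan-in is at most a small power of the width, and tree networks, which can be learned from a sublinear number of examples. For binary weights, the all-or-nothing transition of a single sparse neuron persists at every depth if the activation has no linear component. Otherwise depth can create intermediate phases. Wide networks are then learned from the input towards the output, and trees in the opposite order.

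## 1 Introduction

Learning from examples in high dimension runs into barriers that no algorithm can cross. For a single neuron with random inputs these barriers are known exactly: they are the phase transitions of a variational formula for the mutual information [2, 3]. They take an extreme form when the rule is sparse. In linear regression with a binary signal, the error drops from its largest value to zero at a critical sample size [4, 5]. Luneau, Macris and Barbier [1] extended this *all-or-nothing phenomenon* to generalized linear models with more than $n^{8/9}$ nonzero weights out of $n$. They found a staircase for discrete weights and conjectured the corresponding generalization error. Message passing at sublinear sparsity is analyzed in [6].

The question behind [1] is how few examples suffice to learn a sparse rule. Many sparse rules are compositional, with layers of units that each read a few other units. For such rules, general theory gives the sample size up to constant or logarithmic factors [7, 8], and there are algorithms for random sparse generative networks [9]. Exact learning curves have been established for boundedly many hidden units [10], for one hidden layer with quadratic activation [11, 12], and for deep networks trained on so few examples that they reduce to a single neuron [13, 14]. In the regime where the hidden layers are actually learned, replica calculations predict that dense networks specialize layer by layer and neuron by neuron [15]; see also [16]. These predictions are heuristic. Beyond two hidden layers, they are worked out for activations without linear or quadratic component.

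Here we solve the sparse problem at every fixed depth and for general Lipschitz activations. A teacher draws a network with about $N$ connections, in which a first-layer neuron reads about $k$ inputs out of order $n$. The student knows the prior but not the wiring, and receives $\gamma N\ln(n/k)$ examples. We consider two architectures.

- In a *wide network* all layers have size of order $n$, and every weight matrix has the i.i.d. sparse prior of [1].
- In a *tree network* the neurons have disjoint receptive fields. The number of examples can then be much smaller than $n$.

In both cases we show that the mutual information per example converges to
$$\min\Big\{I_{\rm out}(q)+\frac R\gamma\Big\}.$$
The minimum is over all ways of pruning the teacher. Here $R$ is the normalized description length of the pruned network, $q$ is the part of the output variance that it explains, and $I_{\rm out}$ is the mutual information of a scalar channel (Theorems 1 and 2). The data determine the optimal pruned network up to a negligible amount of information, and the Bayes predictor asymptotically coincides with it (Theorem 3).

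We do not use the interpolation method of [1]. Our upper bound is a standard description-length bound [17, 8]. The lower bound is a first moment computation in which students are sorted by what they share with the teacher. This idea comes from multiple-access channels and support recovery [18, 19]. Related staircases occur for planted subgraphs [20], and our formula for trees resembles the generalized random energy model [21]. The way we normalize likelihoods is in the spirit of [22]. The main new step is a *rigidity* property: after a negligible amount of side information is revealed, a student can correlate with the teacher only through the structure they have in common.

Section 2 states the results and Section 3 discusses the phase diagrams. Section 4 outlines the proofs, which are given in full in the appendices.

## 2 Problem setting and main results

### 2.1 Sparse networks in the teacher-student scenario

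The input $\mathbf X=(x_j)$ is a standard Gaussian vector. A hidden neuron $i$ computes $x_i=\sigma(z_i)$ with $z_i=\sum_jw_{ij}x_j$. If $w_{ij}\neq0$ we call $ij$ a connection and $j$ a child of $i$. There are $L\ge1$ hidden layers followed by a linear output $S_\theta(\mathbf X)$, where $\theta$ denotes all the weights. The data $\mathcal D=\mathcal D_m$ consist of $m$ independent inputs with labels
$$Y_\mu=\varphi\big(S_\theta(\mathbf X_\mu),\mathbf A_\mu\big)+\sqrt\Delta\,Z_\mu .$$
The $\mathbf A_\mu$ are i.i.d. and the $Z_\mu$ are standard Gaussian. We write $P_{\rm out}(y|s)$ for the density of a label given the output $s$.

Let $V,\xi,Z$ be independent standard Gaussians. For $q\in[0,1]$ define
$$P_q(y|\omega)=\mathbb E\,P_{\rm out}(y\,|\,\omega+\sqrt{1-q}\,\xi),\qquad I_{\rm out}(q)=I(\xi;Y\,|\,V),$$
where $Y\sim P_{\rm out}(\cdot\,|\sqrt q\,V+\sqrt{1-q}\,\xi)$. This is the function $I_{P_{\rm out}}(q,1)$ of [1]. We assume throughout:

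- **(H1)** $\sigma$ is Lipschitz and not linear, $\mathbb E\sigma(Z)=0$ and $\mathbb E\sigma(Z)^2=1$.
- **(H2)** $\Delta>0$, $|\varphi(s,\mathbf a)|\le C(1+|s|)$, the law of $\varphi(s,\mathbf A)$ is weakly continuous at almost every $s$, and $I_{\rm out}(0)>0$.

This covers the centered and rescaled ReLU and $\tanh$, with linear or sign labels. Expand $\sigma=\sum_{p\ge1}c_ph_p$ in orthonormal Hermite polynomials and set
$$g(u)=\sum_{p\ge1}c_p^2u^p,\qquad \bar g(u)=g(u)-c_1^2u .$$

**Wide networks.** For $0\le l\le L$, layer $\mathcal V_l$ has $n_l=\lfloor\kappa_ln\rfloor$ vertices, with fixed $\kappa_l>0$. Layer $0$ is the input. For $i\in\mathcal V_l$ and $j\in\mathcal V_{l-1}$ we set $w_{ij}=W_{ij}/\sqrt k$, where the $W_{ij}$ are independent with law
$$\rho_lP_0+(1-\rho_l)\delta_0,\qquad\rho_l=k/n_{l-1}.$$
The output is $S_\theta=n_L^{-1/2}\sum_{i\in\mathcal V_L}v_ix_i$, with $v_i$ i.i.d. of law $P_v$. Both $P_0$ and $P_v$ are centered, with unit variance and bounded support, and $P_0(\{0\})=0$. We assume
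$$k\to\infty,\qquad k^{10L}\le n,$$
and set $N=k(n_1+\dots+n_L)$ and $\pi_l=\kappa_l/(\kappa_1+\dots+\kappa_L)$.

**Tree networks.** The neurons, at levels $1,\dots,L$, and the output, at level $L+1$, form a complete tree. A vertex of level $l$ has $k_l$ children. Put $K_l=k_1\cdots k_l$, $N=K_{L+1}$ and $k=k_1$. The $N$ leaves are distinct coordinates of $\mathbf X\in\mathbb R^n$, chosen uniformly at random. The weights into level $l$ are $\pm k_l^{-1/2}$ with independent uniform signs. We assume
$$\min_lk_l\to\infty,\qquad N\le n/2,\qquad\frac{\ln(n/K_l)}{\ln(n/k)}\to\vartheta_l\quad(1\le l\le L+1).$$

In both models we fix $\gamma>0$ and set
$$\ell=\ln(n/k),\qquad M=N\ell,\qquad m=\lfloor\gamma M\rfloor .$$

### 2.2 Asymptotic mutual information

We first describe the prunings of a wide network in the limit. Let $B_L\sim P_v$, and $B_l\sim\mathcal N(0,c_1^{2(L-l)})$ for $l<L$. The variable $B_l$ is the strength with which a neuron of layer $l$ reaches the output through the linear parts of the activations above it. For a bounded random variable $T\ge0$ and an independent $W\sim P_0$, let
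$$\Psi_T(f)=\inf_{t\ge0}\big\{tf+\mathbb E(W^2T-t)_+\big\}.$$
This is the contribution to $\mathbb E[W^2T]$ of the largest fraction $f$ of its values.

A *pruning rule* $\mathbf F$ specifies, for each $1\le l\le L$, a random variable $F_l\in[0,1]$ jointly distributed with $B_l$. It is the fraction of its incoming connections that a neuron keeps. Starting from $T_0=1$, define
$$Q_l=\Psi_{T_{l-1}}(F_l),\qquad T_l=g(Q_l),$$
$$R(\mathbf F)=\sum_{l=1}^L\pi_l\,\mathbb EF_l,\qquad q(\mathbf F)=c_1^{2L}+\sum_{l=1}^L\mathbb E\big[B_l^2\,\bar g(Q_l)\big].$$
Thus $Q_l$ and $T_l$ are the variances of the known parts of a preactivation and of an activation. The laws of the pairs $(B_l,F_l)$ form a weakly compact set, on which $R$ and $q$ are continuous.

**Theorem 1 (Wide networks).** *For every $\gamma>0$,*
$$\lim_{n\to\infty}\frac{I(\theta;\mathcal D)}m=\min_{\mathbf F}\Big\{I_{\rm out}\big(q(\mathbf F)\big)+\frac{R(\mathbf F)}\gamma\Big\}.$$

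For trees, let $q_l=g^{\circ(L+1-l)}(c_1^{2(l-1)})$ for $1\le l\le L+1$, where $g^{\circ j}$ is the $j$-th iterate of $g$. In particular $q_1=1$. This is the variance explained when one knows the ancestor of each leaf at level $l$, but not its lower ancestors. Set $\vartheta_{L+2}=q_{L+2}=0$.

**Theorem 2 (Tree networks).** *For every $\gamma>0$,*
$$\lim_{n\to\infty}\frac{I(\theta;\mathcal D)}m=\min_{1\le l\le L+2}\Big\{I_{\rm out}(q_l)+\frac{\vartheta_l}\gamma\Big\}.$$

### 2.3 Generalization error and recovery of the wiring

In either model, let $\mathcal K$ be the compact set of pairs $(R,q)$ over which we minimize, and let
$$J(\gamma)=\min_{(R,q)\in\mathcal K}\{R+\gamma I_{\rm out}(q)\}.$$
This function is concave, hence differentiable outside a countable set. Where it is differentiable, every minimizer satisfies $I_{\rm out}(q)=J'(\gamma)$. Since $I_{\rm out}$ is strictly decreasing (Lemma 1), the minimizer $(R^*,q^*)$ is then unique.

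**Theorem 3 (Learning is pruning).** *In either model, suppose that $J$ is differentiable at $\gamma$. There is a pruned network $\Sigma$, which is a discrete function of the teacher, with output $\omega_\Sigma(\mathbf X)$, such that:*

*(a) $H(\Sigma)=(R^*+o(1))M$ and $H(\Sigma|\mathcal D)=o(M)$.*

*(b) For a new example, the expected total variation distance between the law of $Y_{\rm new}$ given $(\mathcal D,\mathbf X_{\rm new})$ and $P_{q^*}(\cdot\,|\,\omega_\Sigma(\mathbf X_{\rm new}))$ tends to zero.*

*(c) With $S=\sqrt{q^*}\,V+\sqrt{1-q^*}\,\xi$,*
$$\lim_{n\to\infty}\mathrm{MMSE}(Y_{\rm new}|\mathcal D,\mathbf X_{\rm new})=\Delta+\mathbb E\big[\big(\varphi(S,\mathbf A)-\mathbb E[\varphi(S,\mathbf A)|V]\big)^2\big].$$

*(d) In a wide network, $\Sigma$ keeps $(R^*+o(1))N$ connections with high probability. Conversely, let $\Sigma'$ be any set of connections of the teacher, chosen as a function of $\theta$, with $H(\Sigma'|\mathcal D)=o(M)$. Then $|\Sigma'|\le(R^*+o(1))N$ with high probability.*

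Formula (c) has the form conjectured in [1] for one neuron. For linear labels it equals $\Delta+1-q^*$. Recovery is expressed through conditional entropy because the labels of the hidden neurons cannot be identified. They carry only $o(M)$ nats.

## 3 The all-or-nothing phenomenon in deep networks

**Wide networks.** For binary weights, Theorem 1 needs only one parameter per layer. Let $\beta_l(f)$ be the contribution to $\mathbb EB_l^2$ of the largest fraction $f$ of the values of $B_l^2$.

**Corollary 1.** *Let $P_0$ and $P_v$ be uniform on $\{\pm1\}$. The limit in Theorem 1 equals*
$$\min_{f\in[0,1]^L}\Big\{I_{\rm out}\Big(c_1^{2L}+\sum_{l=1}^L\bar g(u_l)\beta_l(f_l)\Big)+\frac1\gamma\sum_{l=1}^L\pi_lf_{l-1}f_l\Big\},$$
*where $f_0=u_1=1$ and $u_{l+1}=f_l\,g(u_l)$. Let $\gamma_c=1/I_{\rm out}(c_1^2)$.*

*(i) At every depth, $q^*=1$ for $\gamma>\gamma_c$.*

*(ii) If $c_1=0$ or $L=1$, then $R^*=0$ and $q^*=c_1^2$ for $\gamma<\gamma_c$.*

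*(iii) If $c_1\ne0$ and $L\ge2$, every minimizer has $f_1>0$, however small $\gamma$ is.*

The parameter $f_l$ is the fraction of the neurons of layer $l$ that have specialized. They are the ones with the largest $|B_l|$, and each learns exactly its connections to the specialized neurons of the layer below. Specialization therefore starts at the input, in qualitative agreement with the predictions of [15] for dense networks.

When $c_1=0$, the threshold $1/I_{\rm out}(0)$ of [1] holds at every depth. With one hidden layer, the student jumps from the best linear predictor to the teacher. For the centered ReLU and linear labels this happens at
$$\gamma_c=\frac{2}{\ln\big(1+(1-c_1^2)/\Delta\big)},\qquad c_1^2=\frac{\pi}{2(\pi-1)}.$$
With two or more hidden layers and $c_1\neq0$, part of the wiring is learned at every sampling rate.

**Tree networks.** If $c_1=0$, then $q_l=0$ for $l\ge2$, and the transition is again all-or-nothing. If $c_1\ne0$, the $q_l$ are strictly decreasing. Taking the $k_l$ to be powers of $n$ realizes any sequence $1=\vartheta_1>\dots>\vartheta_{L+1}>0$. We can therefore arrange that the numbers
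$$\gamma_l=\frac{\vartheta_l-\vartheta_{l+1}}{I_{\rm out}(q_{l+1})-I_{\rm out}(q_l)}$$
satisfy $\gamma_{L+1}<\dots<\gamma_1$. The generalization error is then a staircase with jumps at these $L+1$ points. The student first finds the relevant inputs. It then learns which top neuron each of them feeds, and refines this assignment one level at a time.

**Further remarks.** The restriction $k^{10L}\le n$ makes wide networks locally tree-like, which our proof needs. We do not know whether Theorem 1 holds for all $k=o(n)$. Theorem 2 has no such restriction, but is limited to binary weights. We make no claim about efficient algorithms.

## 4 Overview of the proofs

**1. Upper bound.** Revealing a pruned network costs $RM$ nats. The output of the teacher is then its output $\omega$ plus an asymptotically independent Gaussian variable of variance $1-q$. Each example therefore carries at most $I_{\rm out}(q)+o(1)$ further nats.

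**2. First moment.** Suppose the outputs of the teacher and of a student are Gaussian and independent given the output $\omega$ of their common part. Then the likelihood of the student, divided by $P_q(Y|\omega)$, has mean one. Given the teacher, there are only $e^{o(M)}$ possible common parts. Summing over them gives a matching lower bound (Appendix A).

**3. Rigidity.** A student might imitate the teacher in other ways, for example by permuting or mixing its neurons. To exclude this, we reveal a sparse random list of admissible connections that contains the true ones. We then approximate each network by a multilinear polynomial whose monomials are indexed by subtrees (Appendix B). A counting argument shows that almost all monomials shared by two networks come from shared structure (Appendices C and D).

# Appendix

## A A variational principle

### A.1 Properties of the scalar channel

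Let $\omega=\sqrt q\,V$, $S=\omega+\sqrt{1-q}\,\xi$ and $S'=\omega+\sqrt{1-q}\,\xi'$, where $\xi'$ is an independent copy of $\xi$. We call $(S,S',\omega)$ the *$q$-triple* and $(S,\omega)$ the *$q$-pair*.

**Lemma 1.** *Let $q_n\to q$ in $[0,1]$.*

*(i) If $(S_n,\omega_n)$ converges to the $q$-pair in law and with second moments, and $Y_n\sim P_{\rm out}(\cdot|S_n)$, then*
$$\mathbb E\ln\frac{P_{\rm out}(Y_n|S_n)}{P_{q_n}(Y_n|\omega_n)}\to I_{\rm out}(q).$$

*(ii) $I_{\rm out}$ is continuous, concave and strictly decreasing, and $I_{\rm out}(1)=0$.*

*(iii) For every $\eta>0$, the labels can be post-processed into a channel $\mathsf p$ with finitely many outputs and probabilities bounded away from zero, such that $I_{\mathsf p}\ge I_{\rm out}-\eta$. Here $\mathsf p_q$ and $I_{\mathsf p}$ are defined like $P_q$ and $I_{\rm out}$. If $(S_n,S_n',\omega_n)$ converges in law to the $q$-triple and $Y_n\sim\mathsf p(\cdot|S_n)$, then*
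$$\mathbb E\ln\frac{\mathsf p(Y_n|S_n)}{\mathsf p_{q_n}(Y_n|\omega_n)}\to I_{\mathsf p}(q),\qquad\mathbb E\frac{\mathsf p(Y_n|S_n')}{\mathsf p_{q_n}(Y_n|\omega_n)}\to1 .$$

*Proof.* (i) By (H2), $(S_n,\omega_n,Y_n)$ converges in law. The map $(q,\omega,y)\mapsto P_q(y|\omega)$ is continuous where $q<1$, and also at $q=1$ for almost every $\omega$. Note that $P_1=P_{\rm out}$. Jensen's inequality gives $|\ln P_q(y|\omega)|\le C(1+y^2+\omega^2)$, so uniform integrability concludes.

(ii) Continuity follows from (i). Write $S=d^{-1/2}(\xi_1+\dots+\xi_d)$ with i.i.d. standard Gaussians. Then
$$I_{\rm out}(j/d)-I_{\rm out}((j+1)/d)=I(\xi_{j+1};Y,\xi_1,\dots,\xi_j).$$
This is nonnegative, and nondecreasing in $j$ by exchangeability. So $I_{\rm out}$ is concave and nonincreasing. If it were not strictly decreasing, it would be constant on some $[0,q]$ with $q>0$, and $Y$ would be independent of $V$. The Ornstein–Uhlenbeck operator is injective, so $Y$ would be independent of $S$. This contradicts $I_{\rm out}(0)>0$.

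(iii) Quantize the label on a fine finite partition into intervals, and replace the result by a uniform symbol with a small probability. Along a suitable sequence of such channels, $I_{\mathsf p}\to I_{\rm out}$ pointwise. The convergence is uniform because the functions are monotone and the limit is continuous. The two expectations converge as in (i), now with bounded integrands. Since $S$ and $S'$ are independent given $\omega$, the second limit is
$$\mathbb E\sum_y\frac{\mathsf p(y|S)\,\mathsf p(y|S')}{\mathsf p_q(y|\omega)}=\mathbb E\sum_y\mathsf p_q(y|\omega)=1.\qquad\blacksquare$$

### A.2 Upper bound

**Condition (A) for a pair $(R,q)$.** There are a discrete function $\Sigma$ of $\theta$ with $H(\Sigma)\le(R+o(1))M$, and a function $\omega_\Sigma$ of the input, such that $(S_\theta(\mathbf X),\omega_\Sigma(\mathbf X))$ converges to the $q$-pair in law and with second moments. Here both $\theta$ and $\mathbf X$ are random.

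Under (A), define
$$r_\Sigma(j)=I(\theta;Y_{j+1}|\mathbf X_{j+1},\mathcal D_j,\Sigma),\qquad\mathcal L_n=\mathbb E\ln\frac{P_{\rm out}(Y|S_\theta(\mathbf X))}{P_q(Y|\omega_\Sigma(\mathbf X))}.$$
The difference $\mathcal L_n-r_\Sigma(j)$ is the expected relative entropy between the law of $Y_{j+1}$ given $(\mathbf X_{j+1},\mathcal D_j,\Sigma)$ and $P_q(\cdot|\omega_\Sigma)$. It is therefore nonnegative. Lemma 1(i) gives $\mathcal L_n\to I_{\rm out}(q)$, and so
$$I(\theta;\mathcal D)\le H(\Sigma)+\sum_{j<m}r_\Sigma(j)\le\big(R+\gamma I_{\rm out}(q)+o(1)\big)M.\tag{1}$$

### A.3 Lower bound

Let $G$ be a randomized function of $\theta$, independent of the data given $\theta$. Let $\Xi$ be a discrete function of $\theta$. A *student* $\theta'$ is a sample from the conditional law of $\theta$ given $G$. We write $\mathbb P'$ and $\mathbb E'$ for this law, and call the student *compatible* if $\Xi(\theta')=\Xi(\theta)$.

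**Condition (B).** On an event $\mathcal E$ determined by $(\theta,G)$, every compatible student receives a label $U(\theta')$ from a set of size $e^{o(M)}$. Each label $U$ carries numbers $R_U\ge0$ and $q_U\in[0,1]$, and a function $\omega_U$ of the input. All of these may depend on $(\theta,G)$. Moreover:

- **(B1)** There is a random variable $\zeta=\zeta(\theta,G)\ge0$ with $\mathbb E\zeta=o(M)$ such that, for every $U$,
$$\mathbb P'(\theta'\text{ compatible},\ U(\theta')=U)\le e^{\zeta-MR_U}.$$
- **(B2)** Uniformly on $\mathcal E$ and over compatible students, the law of $(S_\theta,S_{\theta'},\omega_{U(\theta')})(\mathbf X)$ is at Lévy–Prokhorov distance $o(1)$ from the $q_{U(\theta')}$-triple.

**Proposition 1.** *Under (B), with the minimum taken over the labels that occur,*
$$I(\theta;\mathcal D)+H(\Xi|\mathcal D)\ge M\,\mathbb E\Big[\mathbf 1_{\mathcal E}\min_U\{R_U+\gamma I_{\rm out}(q_U)\}\Big]-o(M).$$

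*Proof.* Fix $\eta>0$, and let $\widetilde{\mathcal D}$ be the data with labels post-processed as in Lemma 1(iii). The left-hand side equals $H(\Xi)+I(\theta;\mathcal D|\Xi)$, which is at least $H(\Xi)+I(\theta;\widetilde{\mathcal D}|\Xi,G)$. Define
$$\Pi_\theta=\prod_\mu\mathsf p\big(Y_\mu|S_\theta(\mathbf X_\mu)\big),\qquad\Pi_U=\prod_\mu\mathsf p_{q_U}\big(Y_\mu|\omega_U(\mathbf X_\mu)\big),\qquad\mathcal Z=\mathbb E'\big[\mathbf 1_{\rm comp}\Pi_{\theta'}\big].$$
Then $I(\theta;\widetilde{\mathcal D}|\Xi,G)$ is the average over $(\theta,G)$ of
$$\mathbb E_{\widetilde{\mathcal D}}\ln(\Pi_\theta/\mathcal Z)+\ln\mathbb P'(\text{compatible}).$$
This quantity is a relative entropy, hence nonnegative, so we may restrict the average to $\mathcal E$. The second term then contributes at least $-H(\Xi|G)\ge-H(\Xi)$.

For the first term, write
$$\mathcal Z\le\mathcal Z'\max_Ue^{-MR_U}\Pi_U,\qquad\mathcal Z'=\mathbb E'\Big[\mathbf 1_{\rm comp}\,e^{MR_{U(\theta')}}\frac{\Pi_{\theta'}}{\Pi_{U(\theta')}}\Big].$$
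By (B2), Lemma 1(iii) and compactness of $[0,1]$, the last ratio has mean at most $(1+o(1))^m$, uniformly. Summing (B1) over the labels gives $\mathbb E_{\widetilde{\mathcal D}}\mathcal Z'\le e^{\zeta+o(M)}$. By Jensen's inequality,
$$\mathbb E_{\widetilde{\mathcal D}}\ln\frac{\Pi_\theta}{\mathcal Z}\ge\mathbb E_{\widetilde{\mathcal D}}\min_U\Big\{MR_U+\ln\frac{\Pi_\theta}{\Pi_U}\Big\}-\zeta-o(M).$$
Each $\ln(\Pi_\theta/\Pi_U)$ is a sum of $m$ bounded i.i.d. terms with mean at least $I_{\rm out}(q_U)-\eta-o(1)$. By Hoeffding's maximal inequality, the expected largest deviation over $e^{o(M)}$ labels is $o(M)$. Letting $\eta\to0$ ends the proof. ∎

To prove Theorems 1 and 2 it now suffices to verify (A) for every point of $\mathcal K$, and (B) with $\mathbb P(\mathcal E)\to1$, $H(\Xi)=o(M)$ and, uniformly in $U$,
$$R_U+\gamma I_{\rm out}(q_U)\ge J(\gamma)-o(1).\tag{2}$$

### A.4 Proof of Theorem 3(a)–(c)

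We use Theorems 1 and 2, and take the $\Sigma$ given by (A) for $(R^*,q^*)$. By (1),
$$I(\Sigma;\mathcal D)=I(\theta;\mathcal D)-I(\theta;\mathcal D|\Sigma)\ge(R^*-o(1))M.$$
Together with the upper bound on $H(\Sigma)$, this proves (a).

Let $r(j)=I(\theta;Y_{j+1}|\mathbf X_{j+1},\mathcal D_j)$. Both $r$ and $r_\Sigma$ are nonincreasing in $j$, by exchangeability. Put $m'=\lfloor\gamma'M\rfloor$. For $\gamma'<\gamma$,
$$(m-m')\,r(m)\le I(\theta;\mathcal D_m)-I(\theta;\mathcal D_{m'}).$$
For $\gamma'>\gamma$,
$$I(\theta;\mathcal D_{m'})\le H(\Sigma)+m\mathcal L_n+(m'-m)\,r_\Sigma(m).$$
Divide by $M$, let $n\to\infty$, and then let $\gamma'\to\gamma$. We obtain
$$\limsup r(m)\le J'(\gamma)=I_{\rm out}(q^*)\le\liminf r_\Sigma(m).$$
The nonnegative differences $r(m)-r_\Sigma(m)$ and $\mathcal L_n-r_\Sigma(m)$ therefore vanish. They are the expected relative entropies between the predictive law given $(\mathcal D,\Sigma)$ and the two laws in (b). Pinsker's inequality gives (b).

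The square of the label is uniformly integrable under both of these laws, by (H2) and (A). Truncating the label shows that the difference of their means tends to zero in $L^2$. The mean of $P_{q^*}(\cdot|\omega)$ is an almost everywhere continuous function of $\omega$ with linear growth. Statement (c) now follows from (A). ∎

## B Multilinear approximation

Fix $\epsilon>0$. Constants $C$ may depend on $\epsilon$, but those implicit in $O(\epsilon)$ do not. We will verify (A), (B) and (2) with errors and exceptional probabilities that vanish when $n\to\infty$ and then $\epsilon\to0$. Letting $\epsilon=\epsilon_n\to0$ slowly enough turns them all into $o(1)$.

Truncate the Hermite series of $\sigma$ and rescale its nonlinear part. This gives $\hat\sigma=\sum_{p=1}^{\bar p}\hat c_ph_p$ with $\hat c_1=c_1$, $\sum\hat c_p^2=1$ and $\|\hat\sigma(Z)-\sigma(Z)\|_2\le\epsilon$. The function $\hat g(u)=\sum\hat c_p^2u^p$ is within $2\epsilon$ of $g$ on $[0,1]$. The function $g$ is Lipschitz there, since $g'(1)=\mathbb E\sigma'(Z)^2<\infty$.

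Let $e_p$ denote the $p$-th elementary symmetric polynomial. Following [23], define $\tilde x_j=x_j$ for inputs, and for neurons
$$\tilde z_i=\sum_jw_{ij}\tilde x_j,\qquad\tilde x_i=\sum_{p=1}^{\bar p}\hat c_p\sqrt{p!}\;e_p\big((w_{ij}\tilde x_j)_j\big).\tag{3}$$
Let $\tilde S_\theta$ be the resulting output.

**Lemma 2.** *In both models, with $\theta$ and $\mathbf X$ random, the variables $\tilde x_i$, $\tilde z_i$ and $S_\theta$ have bounded moments of every order, and $\|S_\theta-\tilde S_\theta\|_2\le O(\epsilon)+o(1)$.*

*Proof.* In the tree model, condition on the positions of the leaves. In both models, the weights into a neuron $i$ are independent, centered and independent of the lower layers. They satisfy $\sum_j\mathbb Ew_{ij}^2=1$ and $\sum_j\mathbb E|w_{ij}|^p\to0$ for $p>2$. Rosenthal's inequality, applied layer by layer, bounds the moments of $x_i$, of $S_\theta$, and of the power sums $s_p=\sum_j(w_{ij}\tilde x_j)^p$. By Newton's identities it also bounds those of $\tilde x_i$.

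Suppose that distinct $\tilde x_j$ of the layer below are asymptotically pairwise independent, with second moments tending to one. This is true for the inputs. Then $\sum_j(\mathbb Ew_{ij}^2)\tilde x_j^2\to1$ in probability. Consequently $s_2\to1$ and $s_p\to0$ for $p>2$. Moreover, $s_1=\tilde z_i$ is asymptotically standard Gaussian conditionally on the lower layers, by Lyapunov's theorem.

The formal identity $\sum_pe_pt^p=\exp\sum_p(-1)^{p-1}s_pt^p/p$ now shows that $\sqrt{p!}\,e_p-h_p(\tilde z_i)\to0$. Hence $\tilde x_i-\hat\sigma(\tilde z_i)\to0$ in probability, and thus in $L^2$. Distinct neurons are independent given the lower layers, so the induction hypothesis propagates.

Finally, the weights being centered, $\|z_i-\tilde z_i\|_2=\|x_j-\tilde x_j\|_2$ for $j$ in the layer below. The same holds at the output. Also,
$$\|x_i-\tilde x_i\|_2\le\mathrm{Lip}(\sigma)\,\|z_i-\tilde z_i\|_2+\epsilon+o(1).$$
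Iterating over the layers gives the claim. ∎

From now on the weights are fixed and expectations of outputs are over $\mathbf X$. Suppose the children of $i$ are independent and centered, with bounded variances $\tau_j$, and that there are $O(k')$ of them with weights $O(k'^{-1/2})$. With $u_i=\sum_jw_{ij}^2\tau_j$, the products in (3) are orthogonal and give
$$\tau_i:=\mathbb E\tilde x_i^2=\sum_p\hat c_p^2\,p!\;e_p\big((w_{ij}^2\tau_j)_j\big),\qquad0\le\hat g(u_i)-\tau_i\le C/k'.\tag{4}$$

We also use two standard facts about Gaussian polynomials. First, for bounded degree, all $L^p$ norms are comparable (hypercontractivity). The second is the following consequence of the Nualart–Peccati and Peccati–Tudor theorems [24, Theorems 5.2.7 and 6.2.3], obtained by passing to subsequences.

**Lemma 3.** *Consider finitely many sequences of centered multilinear polynomials in i.i.d. standard Gaussians, with bounded degrees and variances. Suppose the fourth cumulant of each homogeneous component tends to zero. Then the Lévy–Prokhorov distance between their joint law and the centered Gaussian law with the same covariance tends to zero.*

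In both models the side information will use the parameter
$$\delta=\min(k,\ell)^{-1/4}.$$
For fixed $D$, every $k'\ge k$ and large $n$,
$$\mathbb P\big(\mathrm{Bin}(\lfloor Dk'\rfloor,e^{-\delta\ell})\ge\delta k'-1\big)\le2^{Dk'}e^{-\delta\ell(\delta k'-1)}\le e^{-4\ell}.\tag{5}$$
The last inequality holds because $\delta^2\ell\to\infty$ and $\delta^2k'\to\infty$.

## C Proof of Theorem 1

We identify $\theta$ with its graph of connections whenever convenient.

### C.1 Pruned networks

Set $b_i=v_i/\sqrt{n_L}$ on $\mathcal V_L$, and $b_j=c_1\sum_ib_iw_{ij}$ on the lower layers. Let $r_j=x_j$ for inputs and $r_i=\tilde x_i-c_1\tilde z_i$ for neurons. Substituting layer by layer gives
$$\tilde S_\theta=\sum_{l=0}^L\sum_{i\in\mathcal V_l}b_ir_i .$$
Given the layers above, the $b_j$ of one layer are i.i.d. sums of independent centered terms. By downward induction, using Rosenthal's inequality and Lyapunov's theorem, $\sqrt{n_l}\,b_j$ has bounded moments. Its empirical law over $\mathcal V_l$ converges in probability, with second moments, to the law of $B_l$. In particular $\sum_{j\in\mathcal V_0}b_j^2\to c_1^{2L}$.

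Fix a large constant $D$. Call a vertex *bad* if its degree exceeds $Dk$ or if it lies on a cycle of length at most $8L$. The *core* $\theta^\circ$ is the set of connections with no bad endpoint.

A given neuron is bad or has a bad descendant with probability $o(1)$. Indeed, the expected number of downward paths from it is $O(k^L)$. Each ends at a vertex of excessive degree with conditional probability at most $e^{-ck}$. A descendant on a short cycle produces a connected unicyclic subgraph through the neuron with at most $9L$ edges, and the expected number of these is $O(k^{9L}/n)=o(1)$. The same estimates show that $|\theta\setminus\theta^\circ|=o(N)$ in probability.

For $U\subseteq\theta^\circ$, define $\tilde x_i^U$ and $r_i^U$ using only the connections in $U$. The children of a neuron now depend on disjoint sets of inputs, so (4) applies. The quantities $\tau_i$, $u_i$ and $\mathbb E(r_i^U)^2=\tau_i-c_1^2u_i$ are bounded by a constant $C_1\ge1$.

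Expanding (3) writes $r_i^U$ as a sum over *trees*. A tree is either a single input, or a subtree of $U$ descending from a top vertex and whose leaves are inputs. In the second case the top vertex has between $2$ and $\bar p$ children, and every other neuron has between $1$ and $\bar p$. Let $\partial t$ be the set of leaves of $t$ and $|t|$ its number of edges. Then
$$r_i^U=\sum_{t\subseteq U\text{ with top }i}a_t\prod_{j\in\partial t}x_j,\qquad|a_t|\le Ck^{-|t|/2}.$$
The coefficient $a_t$ depends only on $t$ and its weights. Every edge of $t$ lies on a path of length at most $2L$ between two leaves, and such paths are unique in the core. Hence **a tree of the core is determined by its leaves**, and distinct trees give orthonormal monomials.

Round $b$ to a vector $\hat b$ such that the $\sqrt n\,\hat b_i$ lie in a finite set depending only on $\epsilon$. We choose this set so that $\sum_i(b_i-\hat b_i)^2\le\epsilon^2/C_1^2$ with high probability. The *pruned network* is
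$$\omega_U=\sum_i\hat b_i\,r_i^U .$$

**Lemma 4.** *With probability $1-O(\epsilon)-o(1)$, we have $\mathbb E_{\mathbf X}(S_\theta-\omega_{\theta^\circ})^2\le\epsilon$.*

*Proof.* Fix $l\ge1$, and condition on $\mathbf X$, the whole graph, and the weights into layers $1,\dots,l$. The $b_i$ of layer $l$ remain pairwise orthogonal, because the remaining weights are independent and centered. Averaging over everything,
$$\mathbb E\Big(\sum_{i\in\mathcal V_l}b_i(r_i-r_i^{\theta^\circ})\Big)^2=\sum_{i\in\mathcal V_l}\mathbb E\big[b_i^2(r_i-r_i^{\theta^\circ})^2\big].$$
This is $o(1)$ by Hölder's inequality, since the moments are bounded and $r_i=r_i^{\theta^\circ}$ with probability $1-o(1)$. The $r_i^{\theta^\circ}$ are orthogonal, so rounding $b$ changes the output by at most $\epsilon$ in $L^2$. Lemma 2 and Markov's inequality conclude. ∎

Each $r_i^U$ shares inputs with at most $Ck^{2L}$ others. A joint cumulant of four of them vanishes unless their sets of inputs form a connected family. Since $|\hat b_i|\le C/\sqrt n$, every homogeneous component of $\omega_U$ has fourth cumulant at most $Ck^{6L}/n\to0$ in absolute value. Lemma 3 therefore applies to any finite family of pruned networks, even when they come from different teachers.

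### C.2 Rigidity

**Lemma 5.** *Let $\Gamma,\Gamma'$ be layered graphs on the same vertices, with degrees at most $Dk$ and no cycle of length at most $8L$. Suppose that for all $i\ne i'$, at most $\delta k$ vertices are children both of $i$ in $\Gamma$ and of $i'$ in $\Gamma'$. Then*
$$\sum_{\substack{t\subseteq\Gamma,\ t'\subseteq\Gamma'\\ \partial t=\partial t',\ t\ne t'}}k^{-(|t|+|t'|)/2}\le Cn\,(\delta+1/k)^{1/2}.$$

*Proof.* Trees have a bounded number of edges. A connected subgraph with $d$ edges extends to one with $e$ edges in at most $Ck^{e-d}$ ways. Each of $t,t'$ determines the other, so there are at most $Cnk^{\min(e,e')}$ pairs with $|t|=e$ and $|t'|=e'$. The pairs with $e\ne e'$ thus contribute at most $Cnk^{-1/2}$. It remains to show that there are at most $Cnk^e(\delta+1/k)^{1/2}$ pairs with $|t|=|t'|=e$.

*Reduction to the lowest layer.* Let $l$ be the lowest layer such that $t$ and $t'$ have different edges between $\mathcal V_l$ and $\mathcal V_{l-1}$. The two trees agree below $\mathcal V_{l-1}$ and have the same vertices in $\mathcal V_{l-1}$. There are at least two such vertices, since one of the trees has its top above this layer. So both tops are above it, and one of these vertices has different parents in $t$ and $t'$.

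The parts above $\mathcal V_{l-1}$ are trees with the same leaves and the same number $e_1$ of edges. Given these parts, the common lower part can be chosen in at most $Ck^{e-e_1}$ ways. After deleting the layers below $\mathcal V_{l-1}$, we may therefore assume $l=1$.

*Counting.* We count triples $(t,t',u)$ in which the leaf $u$ has parent $i$ in $t$ and parent $i'\ne i$ in $t'$. There are trivially at most $Cnk^e$ of them. Group them by their *stub* $s=(t\setminus u,i)$, and let $d_s$ be the number of triples with stub $s$. There are at most $Cnk^{e-1}$ stubs.

The sum $\sum_sd_s^2$ counts couples $(t,t',u)$, $(\tilde t,\tilde t',\tilde u)$ with the same stub. Given the first triple, the second is determined by $\tilde u$. Let $\tilde i'$ be the parent of $\tilde u$ in $\tilde t'$.

- Suppose $\tilde i'=i'$. Then $\tilde u$ is a child of $i$ in $\Gamma$ and of $i'\ne i$ in $\Gamma'$. There are at most $Cnk^e\cdot\delta k$ such couples.

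- Suppose $\tilde i'\ne i'$. Then $u\neq\tilde u$. First choose $(i,u,\tilde u)$, in at most $Cnk^2$ ways. The trees $t'$ and $\tilde t'$ share a leaf, and every vertex of their union is within distance $2L$ of it. The union is therefore acyclic, and contains a path from $u$ to $\tilde u$ of length at most $4L$. Such a path is unique in $\Gamma'$, so it is determined by $(u,\tilde u)$.

  The path begins with the edge from $u$ to $i'$ and ends with the edge from $\tilde i'$ to $\tilde u$, so it has at least four edges. An initial segment lies in $t'$, a final segment lies in $\tilde t'$, and together they cover the path. Thus $t'$ contains its first two edges or $\tilde t'$ contains its last two. This leaves at most $Ck^{e-2}$ choices for that tree, whose leaves determine the stub and the whole couple. There are at most $Cnk^e$ such couples.

Hence $\sum_sd_s^2\le Cnk^{e+1}(\delta+1/k)$. The Cauchy–Schwarz inequality gives $\sum_sd_s\le Cnk^e(\delta+1/k)^{1/2}$. ∎

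### C.3 The variance of a pruned network

For $\tau\in[0,C_1]^{\mathcal V_{l-1}}$, let $T_\tau$ be a uniformly chosen entry of $\tau$. We claim that, in probability,
$$\sup_\tau\frac1{n_l}\sum_{i\in\mathcal V_l}\sup_{t\ge0}\Big|\frac1k\sum_{j:\,ij\in\theta}(W_{ij}^2\tau_j-t)_+-\mathbb E(W^2T_\tau-t)_+\Big|\to0.\tag{6}$$
To see this, fix $\tau$, $t$ and a sign for each $i$. The signed sum over $i$ of the quantities inside the absolute value is a sum of independent centered terms. These are bounded by $C/k$ and have total variance at most $Cn/k$. By Bernstein's inequality, the sum exceeds $\eta n$ with probability at most $e^{-c_\eta nk}$. Since $k\to\infty$, we can take a union bound over all signs, over a grid of $e^{O(n)}$ vectors $\tau$, and over a finite grid of values of $t$.

The in-degrees $d_i$ satisfy $n_l^{-1}\sum_i|d_i/k-1|\to0$ in probability. The summands in (6) are Lipschitz in $(\tau_j,t)$ and vanish for large $t$, so the bound extends off the grids. This proves (6).

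Let $\mathcal T$ be the set of *typical* teachers. They satisfy the bound of Lemma 4 and the rounding bound on $\hat b$. They also satisfy the convergence statements of C.1, (6) and the degree estimate, with a tolerance that tends to zero slowly. Then $\mathbb P(\mathcal T)\ge1-O(\epsilon)-o(1)$.

**Lemma 6.** *Let $\theta_n\in\mathcal T$.*

*(i) For any $U_n\subseteq\theta_n^\circ$, there are a subsequence and a rule $\mathbf F$ such that $|U_n|/N\to R(\mathbf F)$ and $\limsup\mathbb E\omega_{U_n}^2\le q(\mathbf F)+O(\epsilon)$.*

*(ii) For any rule $\mathbf F$, there are $U_n\subseteq\theta_n^\circ$ such that $|U_n|/N\to R(\mathbf F)$ and $\mathbb E\omega_{U_n}^2=q(\mathbf F)+O(\epsilon)+o(1)$. For the rule $F_l\equiv1$, which has $q=1$, one can take $U_n=\theta_n^\circ$.*

*Proof.* By orthogonality, (4) and the choice of $\hat b$,
$$\mathbb E\omega_U^2=c_1^{2L}+\sum_{l\ge1}\sum_{i\in\mathcal V_l}b_i^2\big(\hat g(u_i)-c_1^2u_i\big)+O(\epsilon)+o(1).\tag{7}$$
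Let $kf_i$ be the number of connections into $i$ that $U$ keeps. The sum of the $d$ largest of some nonnegative numbers $y_j$ is $\inf_{t\ge0}\{td+\sum_j(y_j-t)_+\}$. Therefore (6) gives
$$u_i\le\Psi_{T_\tau}(f_i)+\eta_i,$$
where $\tau$ is the vector of variances in the layer below and the $\eta_i\ge0$ have average $o(1)$. Suppose that $U$ is *greedy*, meaning that each neuron keeps its core connections with the largest $W_{ij}^2\tau_j$. Then the reverse inequality also holds up to errors of average $o(1)$, because $|\theta\setminus\theta^\circ|=o(N)$.

For (i), pass to a subsequence along which the empirical law of $(\sqrt{n_l}\,b_i,f_i,u_i)$ converges to that of some $(B_l,F_l,Q_l')$, for every $l$. The degree estimate gives $F_l\le1$, so $\mathbf F$ is a rule, and $|U_n|/N\to R(\mathbf F)$. The function $\Psi_T(f)$ is continuous in $f$, nondecreasing in $T$, and satisfies $|\Psi_T-\Psi_{T'}|\le\mathbb E|T-T'|$.

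By induction on $l$, we get $Q_l'\le\hat Q_l$ almost surely, with equality for greedy $U_n$. Here $\hat Q_l$ is defined like $Q_l$, with $\hat g$ in place of $g$. A second induction gives $|\hat Q_l-Q_l|=O(\epsilon)$. Since $\hat g(u)-c_1^2u$ is nondecreasing, (7) proves (i).

For (ii), choose numbers $f_i\in[0,1]$ so that the empirical law of $(\sqrt{n_l}\,b_i,f_i)$ converges to that of $(B_l,F_l)$. Build $U_n$ greedily, layer by layer, keeping $\lfloor kf_i\rfloor$ core connections into $i$, or all of them if there are fewer. The equality case above applies. It also applies to $U_n=\theta_n^\circ$. ∎

### C.4 End of the proof

**Condition (A).** Given $\mathbf F$ and $\theta\in\mathcal T$, take $U$ from Lemma 6(ii). Let $\Sigma$ consist of $U$, of $\hat b$, and of the weights of $U$ rounded to a fixed finite grid. Let $\omega_\Sigma$ be $\omega_U$ computed with the rounded weights. We have $\sum_t\hat b_{{\rm top}(t)}^2k^{-|t|}\le C$, so a fine enough grid ensures $\|\omega_\Sigma-\omega_U\|_2\le\epsilon$. Outside $\mathcal T$, let $\Sigma$ be a fixed symbol and $\omega_\Sigma=0$.

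There are $O(n^2)$ possible connections, so
$$H(\Sigma)\le(R(\mathbf F)+o(1))N\ell+CN.$$
Orthogonality of the trees gives $\mathbb E[\omega_{\theta^\circ}\omega_U]=\mathbb E\omega_U^2$. Condition (A) follows from Lemmas 3, 4 and 6, together with the moment bound of Lemma 2.

**Condition (B).** Let $G_{ij}=W_{ij}$ if $W_{ij}\ne0$. Otherwise, independently, let $G_{ij}$ be a fresh sample from $P_0$ with probability $e^{-\delta\ell}$, and zero with the remaining probability. Given $G$, a student keeps each nonzero entry $G_{ij}$ as a weight independently, with probability
$$\frac{\rho_l}{\rho_l+(1-\rho_l)e^{-\delta\ell}}\le Ce^{-(1-\delta)\ell}.\tag{8}$$
In particular, teacher and student have equal weights on common connections. Take $\Xi=(\hat b,\mathbf 1_{\mathcal T})$, whose entropy is at most $Cn=o(M)$.

Let $\mathcal E$ be the event that $\theta\in\mathcal T$ and that, for all $i\ne i'$, at most $\delta k$ children $j$ of $i$ in $\theta^\circ$ have $G_{i'j}\ne0$. At most one such child has $W_{i'j}\ne0$, since otherwise $i$ would lie on a cycle of length four. By (5) and a union bound over at most $e^{3\ell}$ pairs, $\mathbb P(\mathcal E)\ge\mathbb P(\mathcal T)-o(1)$.

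Label a compatible student by $U=\theta^\circ\cap\theta'^\circ$. Set $R_U=|U|/N$ and $q_U=\min(1,\mathbb E\omega_U^2)$. There are at most $2^{CN}$ labels, and (8) gives (B1) with $\zeta=C(\delta\ell+1)N$.

A compatible student is typical and has the same $\hat b$ as the teacher. Therefore
$$\mathbb E[\omega_{\theta^\circ}\omega_U]=\mathbb E[\omega_{\theta'^\circ}\omega_U]=\mathbb E\omega_U^2 .$$
The covariance $\mathbb E[\omega_{\theta^\circ}\omega_{\theta'^\circ}]$ is a sum over pairs of trees with the same leaves. The pairs $t=t'$ contribute $\mathbb E\omega_U^2$. By Lemma 5, the others contribute at most $C(\delta+1/k)^{1/2}=o(1)$. Both cores have variance $1+O(\epsilon)+o(1)$ by Lemma 6(ii). Lemmas 3 and 4 now give (B2), and Lemma 6(i) gives (2). This proves Theorem 1. ∎

**Proof of Theorem 3(d).** The first claim holds by construction. For the second, append $\Sigma'$ to $\Xi$. Condition (B) still holds, and $H(\Xi|\mathcal D)=o(M)$. Every compatible student now contains $\Sigma'$, so every label satisfies $|U|\ge|\Sigma'|-o(N)$.

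Fix $\eta>0$. By Lemma 6(i), compactness and uniqueness of the minimizer, there is $\eta'>0$ such that labels with $R_U\ge R^*+\eta$ satisfy (2) with $J(\gamma)+\eta'$ in place of $J(\gamma)$. Proposition 1 and Theorem 1 then give
$$J(\gamma)\ge J(\gamma)+\eta'\,\mathbb P\big(|\Sigma'|\ge(R^*+2\eta)N\big)-o(1),$$
so this probability vanishes. ∎

## D Proof of Theorem 2

### D.1 Pruned networks

Let $\mathcal T$ be the set of teachers with $\mathbb E_{\mathbf X}(S_\theta-\tilde S_\theta)^2\le\epsilon$. By Lemma 2 it has probability $1-O(\epsilon)-o(1)$. Expanding (3) gives
$$\tilde S_\theta=\sum_Aa_A\prod_{u\in A}x_u,$$
where $A$ ranges over nonempty sets of leaves. Consider the subtree joining $A$ to the root. The coefficient $a_A$ vanishes unless the root has one child in this subtree and every neuron has at most $\bar p$. In that case $a_A$ is the product of the weights of the subtree and of one factor $\hat c_d\sqrt{d!}$ for each of its neurons, where $d$ is the number of children of that neuron. By (4), $\sum_Aa_A^2$ is at most one and tends to one.

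For $u\in A$, let $\lambda_A(u)$ be the lowest level at which $u$ shares an ancestor with another element of $A$. Set $\lambda_A(u)=L+1$ if $A=\{u\}$. A *pruning* $U$ assigns a level $l_u\in\{1,\dots,L+2\}$ to each leaf. It *retains* the set $A$ if $l_u\le\lambda_A(u)$ for all $u\in A$. Let $\omega_U$ be the sum of the retained monomials of $\tilde S_\theta$, and put
$$R_U=\frac1N\sum_u\vartheta_{l_u},\qquad q_U=\mathbb E\omega_U^2=\mathbb E[\tilde S_\theta\,\omega_U].$$
Each homogeneous component of $\omega_U$ is a sum of $k_{L+1}$ independent terms of variance at most $1/k_{L+1}$. Its fourth cumulant is therefore $O(1/k_{L+1})$, and Lemma 3 applies.

Let $\omega_{(l)}$ denote the pruned network with $l_u\equiv l$. For $l\le L+1$, it is obtained by replacing the neurons below level $l$ by the map $z\mapsto c_1z$. For $l=L+2$ it is zero. By (4),
$$\mathbb E\omega_{(l)}^2=q_l+O(\epsilon)+o(1).$$

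**Condition (A).** The point $(0,0)$ is realized by a constant $\Sigma$. Let $l\le L+1$. The *path sign* of a leaf is the product of the signs on its path to the root. Let $\Sigma$ record the weights between non-leaf vertices, the set of leaves, and the level-$l$ ancestor and path sign of each leaf. Then
$$H(\Sigma)\le\ln\binom nN+N\ln\frac N{K_l}+O(N)=(\vartheta_l+o(1))M.$$
Connect each leaf directly to its level-$l$ ancestor, with weight $c_1^{l-1}$ times the product of the weights on the path between them. Let $\omega_\Sigma$ be the output of the recursion (3) on this network. It depends only on $\Sigma$.

Every monomial of $\omega_{(l)}$ appears in $\omega_\Sigma$ with the same coefficient. By (4), the two variances have the same limit. Hence $\|\omega_\Sigma-\omega_{(l)}\|_2\to0$, and (A) follows from Lemmas 2 and 3.

**Inequality (2).** The automorphisms of the tree preserve $a_A^2$ and act transitively on the leaves. Let $\lambda(A)=\min_{u\in A}\lambda_A(u)$. A uniform automorphism sends an element attaining this minimum to a uniform leaf. The image of $A$ is therefore retained with probability at most $N^{-1}\#\{u:l_u\le\lambda(A)\}$. Summing over $A$,
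$$q_U\le\frac1N\sum_u\sum_{A:\,\lambda(A)\ge l_u}a_A^2=\frac1N\sum_u\mathbb E\omega_{(l_u)}^2 .$$
Since $I_{\rm out}$ is continuous, decreasing and concave, this gives (2).

### D.2 Rigidity

The side information $G$ has three parts.

1. The weights between non-leaf vertices.
2. A sign for each of the $n$ inputs: its path sign if it is a leaf, and a fresh uniform sign otherwise.
3. A list of pairs $(u,i)$ made of an input and a neuron. It contains the $LN$ pairs in which $i$ is an ancestor of $u$, and every other pair independently with probability $e^{-\delta\ell}$.

The first two parts are independent of the positions of the leaves. Given these positions, the list has density $e^{\delta\ell LN}\,\mathbf 1\{\text{all true pairs are listed}\}$ with respect to a list of independent pairs. The positions of a student's leaves therefore follow the prior, conditioned on all its true pairs being listed. Call $e^{-\zeta_0}$ the prior probability of this event. Then $\mathbb E\zeta_0$ is the mutual information between the positions and the list, which is at most $\delta\ell LN=o(M)$.

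Take $\Xi=\mathbf 1_{\mathcal T}$. Let $\mathcal E$ be the event that $\theta\in\mathcal T$ and that, for all distinct neurons $i,i'$ of the same level $l$, at most $\delta K_l$ leaves below $i$ are listed with $i'$. There are at most $Le^{2\ell}$ such pairs of neurons, so (5) gives $\mathbb P(\mathcal E)\ge\mathbb P(\mathcal T)-o(1)$.

For a leaf $u$ of the teacher, let $l_u$ be the lowest level at which it has the same ancestor in $\theta$ and in $\theta'$. Set $l_u=L+2$ if $u$ is not a leaf of $\theta'$. This defines the label $U(\theta')$, and there are at most $(L+2)^N$ labels.

Under the prior, expose the teacher's leaves one at a time. Each falls below a prescribed vertex of level $l$ with conditional probability at most $K_l/(n-N)\le2K_l/n$. This proves (B1) with $\zeta=\zeta_0+o(M)$.

For (B2), let $a'_A$ be the coefficients of $\tilde S_{\theta'}$. Call two common leaves a *bad pair* if their lowest common ancestors in $\theta$ and in $\theta'$ differ. Let $\mathcal A$ be the family of sets of common leaves that contain no bad pair.

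If $A\in\mathcal A$, its two subtrees coincide except along the paths from each $u\in A$ up to level $\lambda_A(u)$. These paths have the same length and the same product of weights in both networks, because the path signs and the upper weights agree. Hence $a_A=a'_A$, and $A$ is retained by $U$.

We now bound the contribution of the other sets. For $l\le L$, at least $NK_l/4$ pairs of leaves have their lowest common ancestor at level $l$, and they are all equivalent under automorphisms. The sets with $a_A\ne0$ have bounded size. Each such pair therefore satisfies
$$\sum_{A\ni u,v}a_A^2\le\frac C{NK_l}.$$
For $l=L+1$ the sum is zero. The same bounds hold for the student. Consider the bad pairs whose lowest common ancestor is at level $l$ in $\theta$ and at level $l'$ in $\theta'$.

- If $l'<l$, there are at most $NK_{l'}=o(NK_l)$ of them. The sets containing one have total mass $\sum a_A^2=o(1)$.
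- If $l'=l$, then $l\le L$, and on $\mathcal E$ there are at most $\delta NK_l$ of them. The same conclusion holds.
- If $l'>l$, the sets containing one have total mass $\sum a_A'^2=o(1)$, by the first argument applied to the student.

The Cauchy–Schwarz inequality gives $\sum_{A\notin\mathcal A}|a_Aa'_A|=o(1)$.

Finally, let $A$ be retained by $U$. The lowest common ancestor in $\theta$ of any two of its elements is also their common ancestor in $\theta'$. Any bad pair in $A$ thus has $l'<l$, so the retained sets outside $\mathcal A$ have mass $\sum a_A^2=o(1)$.

It follows that $\mathbb E[\tilde S_\theta\tilde S_{\theta'}]$, $\mathbb E[\tilde S_{\theta'}\omega_U]$ and $q_U$ all equal $\sum_{A\in\mathcal A}a_A^2+o(1)$. Both networks are in $\mathcal T$, so Lemma 3 gives (B2). This proves Theorem 2. ∎

## E Proof of Corollary 1

We modify a rule layer by layer, starting from $l=1$, without increasing $R$ or decreasing $q$. Suppose that $T_{l-1}$ equals a constant $\tau$ with probability $f_{l-1}$ and is zero otherwise. This holds for $l=1$. Since $W^2=1$,
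$$Q_l=\tau\min(F_l,f_{l-1}).$$
Replace $F_l$ by a $\{0,f_{l-1}\}$-valued variable whose conditional mean given $(B_l,F_l)$ is $\min(F_l,f_{l-1})$. The functions $\bar g$ and $s\mapsto(g(s)-t)_+$ are convex. Hence neither the $l$-th term of $q$ nor $\Psi_{T_l}$ decreases, and so the later terms of $q$ do not decrease either.

Let $f_l$ be the probability that the new $F_l$ is nonzero. Moving this event to the largest values of $|B_l|$ leaves the law of $T_l$ unchanged. The new rule has $Q_l\in\{0,u_l\}$ and $\mathbb EF_l=f_{l-1}f_l$. This gives the formula.

Since $g(u)\le u$ and $\bar g(u)\le(1-c_1^2)u$, the $L$-th term of $q$ is at most $(1-c_1^2)f_1\cdots f_L\le(1-c_1^2)R$. The other terms sum to at most $c_1^2$. Thus $q\le c_1^2+(1-c_1^2)R$, and concavity gives
$$I_{\rm out}(q)+\frac R\gamma\ge(1-R)\,I_{\rm out}(c_1^2)+\frac R\gamma .$$
Equality holds at $f=(1,\dots,1)$, which proves (i). If $c_1=0$ or $L=1$, equality also holds at $f=0$, which proves (ii).

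Under the assumptions of (iii), $B_1$ is a nondegenerate Gaussian, so $\beta_1(f)/f\to\infty$ as $f\to0$. Any choice with $f_1=0$ has $q=c_1^{2L}>0$. The slope of $I_{\rm out}$ to the right of this point is bounded away from zero. The choice $(f_1,0,\dots,0)$ with small $f_1>0$ therefore gives a strictly smaller value. ∎
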